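\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cut}{cut}

\title{Fully Dynamic Edge Connectivity from Three Random Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully dynamic edge connectivity asks for the minimum cut value of a simple $n$-vertex graph $G$ whose edges are inserted and deleted over time.
Kenneth-Mordoch and Krauthgamer gave one randomized algorithm with worst-case update time $\tO(n)$, and another with update time $\tO(n/\delta_G)$ and query time $\tO(n^2/\delta_G^2)$, where $\delta_G$ is the minimum degree.
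We give a simpler proof of both results, through one data structure with worst-case update time $O(\log^3 n)$ and query time $\tO(\min\{n,n^2/\delta_G^2\})$.
Every vertex follows one of three random orders of the vertex set, and two vertices are merged when they have the same first neighbor.
Apart from textbook data structures, the only black box is a static minimum-cut algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The \emph{edge connectivity} $\lambda_G$ of a graph $G=(V,E)$ is the smallest number of edges that cross a cut of $G$.
It never exceeds the minimum degree $\delta_G$, and in a static graph it can be computed in near-linear time \cite{Kar00,KT19}.
In the \emph{fully dynamic} problem, $G$ is a simple graph on a fixed set of $n$ vertices, each update inserts or deletes one edge, and a query asks for the current value of $\lambda_G$.
We write $\tO(\cdot)$ to suppress factors polylogarithmic in $n$.

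One line of work gives fast algorithms when $\lambda_G$ is small \cite{Tho07,JST24,dVC25}.
For unrestricted $\lambda_G$, Goranci et al.\ \cite{GHNSTW23} obtained worst-case update time $\tO(n)$ using the $2$-out contraction of \cite{GNT20}.
Kenneth-Mordoch and Krauthgamer \cite{KK25} simplified their algorithm by explicitly maintaining a star contraction \cite{AEGLMN22}, and also obtained update time $\tO(n/\delta_G)$ with query time $\tO(n^2/\delta_G^2)$.
Henzinger, Kosinas, M\"unk and R\"acke \cite{HKMR25} build a $2$-out contraction on demand, with update time $\tO(1)$ and query time $\tO(n)$.
More recently, Kenneth-Mordoch and Krauthgamer \cite{KK26} reached update and query time $\tO(n^{12/13})$, and also $\tO(n/\delta_G)$, by combining contraction with tree packings and a dynamic search for $2$-respecting cuts.

\subsection{Contributions}

We reprove the two main theorems of \cite{KK25} by an elementary argument, which also makes the update time polylogarithmic.
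All our time bounds are worst-case and hold for every outcome of the random choices.
The graph is initially empty, and initialization takes $\tO(n)$ time.
\emph{With high probability} means with probability at least $1-n^{-a}$, for a constant $a$ of our choice.
A union bound therefore covers any polynomial number of queries.

\begin{theorem}
\label{thm:linear}
The edge connectivity of a fully dynamic simple graph on $n$ vertices can be maintained by a randomized algorithm with update time $O(\log^3 n)$ and query time $\tO(n)$.
Each answer is correct with high probability.
\end{theorem}

Querying after every update gives Theorem~1.1 of \cite{KK25}.
The next theorem implies their Theorem~1.2, because $n/\delta_G\ge 1$.

\begin{theorem}
\label{thm:dense}
The edge connectivity of a fully dynamic simple graph $G$ on $n$ vertices can be maintained by a randomized algorithm with update time $O(\log^3 n)$ and query time $\tO(n^2/\delta_G^2)$.
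Each answer is correct with high probability.
\end{theorem}

The additional guarantees noted in \cite{KK25} hold here too (Section~\ref{sec:dense}).
The two query bounds combine to $\tO(\min\{n,n^2/\delta_G^2\})$, the edges of a minimum cut can be listed in $O(\lambda_G)$ extra time, and an adversary who sees only the values may be adaptive.
Elsewhere we assume that the sequence of operations is fixed in advance.

\paragraph{What is simpler.}
The proof in \cite{KK25} imports two substantial results: the cut-preservation theorem for star contraction \cite{AEGLMN22}, and dynamic spanning forests with polylogarithmic worst-case update time \cite{KKM13}.
It also keeps a separate contraction for each of $O(\log n)$ guesses of $\delta_G$, and controls the sampled neighborhoods with Chernoff bounds.
We need none of these.
The new ingredient is a contraction rule that has no parameter, whose cut-preservation proof takes two paragraphs, and under which an update moves at most two edges in expectation.
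Forests are never maintained; they are computed from scratch during a query.
Table~\ref{tab:comparison} compares the ingredients of the known proofs.
Our aim is a simple proof, and the query time of \cite{KK26} remains better than ours.

\begin{table}[t]
\centering\small
\begin{tabular}{lllp{6.1cm}}
\toprule
 & Update & Query & Main tools imported, other than static minimum cut\\
\midrule
\cite{GHNSTW23} & $\tO(n)$ & $O(1)$ & $2$-out contraction, linear sketches\\
\cite{KK25} & $\tO(n)$ & $O(1)$ & star contraction, dynamic forests\\
\cite{KK25} & $\tO(n/\delta_G)$ & $\tO(n^2/\delta_G^2)$ & star contraction\\
\cite{HKMR25} & $\tO(1)$ & $\tO(n)$ & $2$-out contraction, dynamic forests\\
\cite{KK26} & $\tO(n/\delta_G)$ & $\tO(n/\delta_G)$ & contraction, dynamic forests, tree packing, range searching\\
This paper & $O(\log^3 n)$ & $\tO(\min\{n,n^2/\delta_G^2\})$ & none\\
\bottomrule
\end{tabular}
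\caption{Randomized algorithms for unrestricted edge connectivity.}
\label{tab:comparison}
\end{table}

\paragraph{What is borrowed.}
The plan of keeping an explicit weighted contraction, repairing it through a queue, and ignoring copies whose queue is nonempty is from \cite{KK25}.
Our rule is a variant of star contraction \cite{AEGLMN22} built from min-wise hashing \cite{Bro97,Coh97}, and its analysis starts from two inequalities of \cite{GNT20}.
The analysis of the queue adapts the deamortization argument of Bernstein, Forster and Henzinger \cite{BFH19}.
Lemma~\ref{lem:forests} assembles known ideas, which are credited next to it.

\subsection{Future Work}

It would be interesting to have an equally elementary proof of the $\tO(n/\delta_G)$ query time of \cite{KK26}.
That paper also asks whether its update time can be made polylogarithmic.

\section{Proof of Main Theorems}
\label{sec:main}

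Following Kawarabayashi and Thorup \cite{KT19}, we merge the vertices of $G$ into $\tO(n/\delta_G)$ groups in a way that is likely to preserve a minimum cut when $\lambda_G<\delta_G$.
For a multigraph $H$, let $\cut_H(S)$ be the number of edges with exactly one endpoint in $S$, and let $\lambda_H$ be its minimum over nonempty proper vertex subsets $S$.
If $H$ has one vertex, then $\lambda_H=\infty$.

\begin{definition}[First-Neighbor Contraction]
\label{def:contraction}
Draw three independent uniformly random orders of $V$.
Each vertex picks one of the three as \emph{its order}, uniformly and independently.
The \emph{center} $c(v)$ of a non-isolated vertex $v$ is the neighbor of $v$ that comes first in the order picked by $v$.
Let $R$ be the set of all centers.
The \emph{first-neighbor contraction} $G'$ is the multigraph on $R$ that has one edge $c(u)c(v)$, possibly a loop, for each edge $uv$ of $G$.
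\end{definition}

Thus $G'$ merges the vertices that have a common center.
A center merely names its group, and need not belong to it.

A single order would not suffice.
Join two copies of $K_s$ by a matching of $s-2$ edges, which is then the unique minimum cut.
With probability $1-2/s$ the first vertex of the order is matched, and then its partner is merged with vertices of the opposite clique.
Three orders remove this obstacle.
We make no attempt to optimize constants.

\begin{theorem}
\label{thm:contraction}
Let $G$ be a simple graph with $\delta_G\ge1$, and put $\rho=3\lceil n(\ln n+11)/\delta_G\rceil$.
Its first-neighbor contraction satisfies the following.
\begin{enumerate}
\item $|R|\le\rho$ with probability at least $1-2^{-15}$.
\item Always $\lambda_{G'}\ge\lambda_G$. If $\lambda_G<\delta_G$, then $\lambda_{G'}=\lambda_G$ with probability at least $2^{-13}$.
\end{enumerate}
\end{theorem}

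The random choices in Definition~\ref{def:contraction} do not involve the edges, so we make them once, at initialization.
Theorem~\ref{thm:contraction} then applies to the current graph at any fixed time.
The next lemma maintains a copy $H$ of $G'$ that is occasionally out of date.

\begin{lemma}
\label{lem:dynamic}
There is an algorithm with update time $O(\log^2 n)$ that maintains the set $R$, a multigraph $H$ with one edge for each edge of $G$, and a flag saying whether $H$ is \emph{complete}.
Each update of $G$ causes $O(\log n)$ edge insertions and deletions in $H$.
When $H$ is complete, its edges are exactly those of $G'$.
At any fixed time, $H$ is complete with probability at least $1-2^{-15}$.
\end{lemma}

Both statements are proved in Section~\ref{sec:contraction}.
We first derive the main theorems from them and from the following static result.

\begin{theorem}[\cite{Kar00}]
\label{thm:karger}
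There is a Monte Carlo algorithm that, given a connected weighted graph with $N$ vertices and $M$ edges, runs in $O(M\log^3 N)$ time and returns a cut that is minimum with probability at least $1/2$.
\end{theorem}

We always take the best of $O(\log n)$ runs, so the cut is minimum with high probability.
Disconnected inputs are handled by a graph search.

\subsection{Proof of Theorem \ref{thm:linear}}

The graph $H$ may have too many edges to read, so a query extracts $\delta_G$ successive spanning forests from it.
Such forests preserve small cuts \cite{NI92}, and are used for the same purpose in \cite{GHNSTW23,KK25,HKMR25}.
To find their edges we use the XOR cancellation of \cite{AGM12,KKM13}, in the binary-search form of King, Kutten and Thorup \cite{KKT15}.

\begin{lemma}
\label{lem:forests}
A dynamic multigraph $H$ on $V$, whose edges have distinct names in $\{1,\dots,n^2\}$, can be stored with update time $O(\log n)$ so as to support the following query.
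Given $k\le n$ and a set $R$ containing all endpoints of edges, it returns in $\tO(k|R|)$ time a subgraph $K$ of $H$ with vertex set $R$ and at most $k|R|$ edges.
If the operations are independent of the random bits of the structure, then with high probability
\[
\cut_K(S)\ge\min\{k,\cut_H(S)\}\qquad\text{for all }S\subseteq R.
\]
\end{lemma}

\begin{proof}
Ignore loops, and give each inserted edge a random string of $b=\Theta(\log n)$ bits.
Each vertex keeps its edges in a balanced search tree sorted by name, where every node stores the XOR of the strings in its subtree.
For $S\subseteq R$ and an integer $x$, take at each vertex of $S$ the XOR of the strings of its edges with name at most $x$, and let $\sigma(S,x)$ be the XOR of these values.
This takes $O(|S|\log n)$ time.
Edges inside $S$ cancel, so $\sigma(S,x)$ is zero if no edge with name at most $x$ leaves $S$, and is uniformly random otherwise.
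We use $\sigma(S,x)\neq0$ as a test for the existence of such an edge.
If $\sigma(S,n^2)\ne0$, binary search finds an $x$ with $\sigma(S,x-1)=0\ne\sigma(S,x)$, and then edge $x$ leaves $S$.

Build a forest on $R$ by Bor\r{u}vka's algorithm.
Start from singletons, and in each of $\lceil\log_2 n\rceil$ rounds search for an edge leaving each tree, then add the edges found, skipping those that close a cycle.
This takes $\tO(|R|)$ time.
Delete the forest from the search trees and repeat until there are $k$ forests.
Return their union $K$, and put the deleted edges back with their old strings.

Consider the ideal execution, in which every test is answered truthfully.
After $i$ rounds each tree is a whole component or has at least $2^i$ vertices, so each forest is a spanning forest of the graph that remained when it was built.
If an edge leaving $S$ is missing from $K$, then all $k$ forests connect its endpoints, and hence $\cut_K(S)\ge k$.
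Otherwise $\cut_K(S)=\cut_H(S)$.

The ideal execution makes $\tO(n^2)$ tests, and they do not depend on the strings.
Each of them errs with probability at most $2^{-b}$.
So with high probability none errs, and the real execution coincides with the ideal one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Run $r=\Theta(\log n)$ independent copies of Lemma~\ref{lem:dynamic}.
Store each $H$ as in Lemma~\ref{lem:forests}, naming its edges after the corresponding vertex pairs of $G$, and keep the degrees of $G$ in a heap.
An update takes $O(\log^3 n)$ time in total.

On a query, return $0$ if $\delta_G=0$.
Otherwise, call a copy \emph{usable} if $H$ is complete and $2\le|R|\le\rho$.
For each usable copy, extract $K$ with $k=\delta_G$ and compute $\lambda_K$ by Theorem~\ref{thm:karger}.
Return the minimum of $\delta_G$ and these values.
The time is $\tO(\delta_G\,\rho)=\tO(n)$.

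The graphs $H$ and sets $R$ do not depend on the random strings, so with high probability all calls to Lemma~\ref{lem:forests} and Theorem~\ref{thm:karger} succeed.
Then $\min\{\delta_G,\lambda_K\}=\min\{\delta_G,\lambda_{G'}\}$ in every usable copy, and the answer is
\begin{equation}
\label{eq:answer}
\min\bigl(\{\delta_G\}\cup\{\lambda_{G'} : G'\text{ is the contraction of a usable copy}\}\bigr).
\end{equation}
This value is at least $\lambda_G$ by Theorem~\ref{thm:contraction}, so it is correct if $\lambda_G=\delta_G$.
Suppose $\lambda_G<\delta_G$.
By Theorem~\ref{thm:contraction} and Lemma~\ref{lem:dynamic}, a given copy is usable and has $\lambda_{G'}=\lambda_G$ with probability at least $2^{-13}-2\cdot2^{-15}=2^{-14}$.
Hence \eqref{eq:answer} equals $\lambda_G$ except with probability at most $(1-2^{-14})^r$, which is polynomially small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}
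\label{sec:dense}

For the second bound we can afford to read all of $H$, once parallel edges are merged.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Use the same copies and the same heap.
Store each $H$ in a search tree with one entry for every adjacent pair of vertices, holding the list of edges between them and the length of that list.
The update time is again $O(\log^3 n)$.
In a usable copy this tree describes $G'$ as a weighted graph with at most $\rho^2$ edges, so Theorem~\ref{thm:karger} finds $\lambda_{G'}$ in $\tO(n^2/\delta_G^2)$ time.
Return $0$ if $\delta_G=0$, and otherwise return \eqref{eq:answer}, which we have shown to equal $\lambda_G$ with high probability.
\end{proof}

\paragraph{The additional guarantees.}
Keeping both representations of $H$ lets each query use the faster method.
To list a minimum cut when the answer is $\delta_G$, output the edges at a vertex of minimum degree.
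A smaller answer comes from a cut of $G'$ or of $K$, and we output the names of its edges.
In the case of $K$ no edge is missing, because $\cut_K(S)<\delta_G$ forces $\cut_K(S)=\cut_H(S)$.

Finally, consider an adaptive adversary who sees only the values and makes polynomially many operations.
Fix its coins, and take the sequence that it produces when every answer is correct.
This sequence is independent of our random choices, so with high probability we answer all of it correctly, and then it is the sequence actually produced.

\section{Dynamic First-Neighbor Contraction}
\label{sec:contraction}

We first analyze the contraction of a fixed graph, and then show how to maintain it.

\subsection{Size and Cut Preservation}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
For item 1, let $t=\rho/3$. We may assume $t<n$.
The first $t$ vertices in the order of $v$ include no neighbor of $v$ with probability at most $(1-\delta_G/n)^t\le e^{-11}/n$.
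So, except with probability at most $e^{-11}<2^{-15}$, every center is among the first $t$ vertices of one of the three orders, and $|R|\le3t$.

For item 2, a nonempty proper subset $T$ of $R$ gives a nonempty proper subset $c^{-1}(T)$ of $V$ with the same cut value, and thus $\lambda_{G'}\ge\lambda_G$.
Now suppose $\lambda_G<\delta_G$ and fix a minimum cut $(S,V\setminus S)$.
If every vertex is on the same side as its center, then $S=c^{-1}(S\cap R)$ and $\lambda_{G'}=\lambda_G$.
To bound the probability of this event, let $q_v$ be the fraction of the neighbors of $v$ that lie across the cut.
As in \cite{GNT20},
\[
q_v\le\frac12\quad\text{for all }v,
\qquad\text{and}\qquad
\sum_v q_v\le\frac{2\lambda_G}{\delta_G}\le2 .
\]
Indeed, neither side is a single vertex because $\lambda_G<\delta_G$, so a vertex with $q_v>1/2$ could switch sides and give a smaller cut.
The second inequality counts the endpoints of the cut edges.

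Let $X_v$ be the number of orders, out of the three, in which the first neighbor of $v$ lies across the cut.
It is binomial with parameters $3$ and $q_v$.
Let $X=\sum_vX_v$, and let $A$ be the event that no $X_v$ equals $3$.
Then
\[
\Pr[A]\ge1-\sum_vq_v^3\ge1-\frac14\sum_vq_v\ge\frac12,
\qquad
\E[X\mid A]\le\frac{\E[X]}{\Pr[A]}\le\frac{6}{1/2}=12 .
\]
Once the three orders are fixed, the vertices pick among them independently.
So all vertices have their centers on their own sides with probability $\prod_v(1-X_v/3)$.
On $A$ this product is at least $2^{-X}$, since $1-x/3\ge2^{-x}$ for $x\in\{0,1,2\}$.
By Jensen's inequality, the overall probability is at least
\[
\Pr[A]\cdot\E[2^{-X}\mid A]\ge\tfrac12\cdot2^{-12}=2^{-13}.\qedhere
\]
\end{proof}

\subsection{The Update Procedure}

We turn to Lemma~\ref{lem:dynamic}.
Each vertex $v$ keeps its neighbors in a balanced search tree sorted by its order, so $c(v)$ is the minimum of that tree.
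An update of the edge $uv$ can change only $c(u)$ and $c(v)$.
We maintain $R$ as a list, by counting for each vertex how many vertices have it as their center.

Split every edge $uv$ into two \emph{arcs} $(u,v)$ and $(v,u)$, accessible from these trees.
Each arc carries a vertex as its \emph{tag}, and the edge of $H$ that corresponds to $uv$ joins the tags of its two arcs.
Changing a tag thus amounts to one deletion and one insertion in $H$.
Every arc $(v,w)$ lies in exactly one doubly linked list, which is either a list $L_v$ owned by $v$ or a global queue $Q$.
Algorithm~\ref{alg:update} maintains the invariant
\begin{equation}
\label{eq:invariant}
\text{every arc in $L_v$ has tag $c(v)$.}
\end{equation}
It repairs up to $B=2^{17}(J+1)+1$ arcs per update, where $J=\lceil\log_2 n^2\rceil$.
We declare $H$ complete when $Q$ is empty.

\begin{algorithm}[ht]
\caption{Inserting or deleting an edge $uv$}
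\label{alg:update}
\begin{algorithmic}[1]
\State update the search trees of $u$ and $v$, their centers, and $R$
\If{$uv$ is deleted}
  \State unlink its two arcs and remove their edge from $H$
\EndIf
\For{each $x\in\{u,v\}$ whose center has changed}
  \State move the entire list $L_x$ to the end of $Q$ \Comment{$O(1)$ pointer changes} \label{line:splice}
\EndFor
\If{$uv$ is inserted}
  \State add $(u,v)$ to $L_u$ with tag $c(u)$, add $(v,u)$ to $L_v$ with tag $c(v)$, and add their edge to $H$
\EndIf
\For{$B$ steps, or until $Q$ is empty}
  \State move the first arc $(x,y)$ of $Q$ to $L_x$ and set its tag to $c(x)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{claim}
\label{clm:arrivals}
In any fixed update, the expected number of arcs that enter $Q$ is at most $2$.
\end{claim}

\begin{proof}
Let $uv$ be the updated edge, and let $N$ be the neighborhood of $v$ with $u$ included.
The center of $v$ changes exactly when $u$ is the first element of $N$ in the order of $v$, which has probability $1/|N|$.
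In that case at most $|N|$ arcs move from $L_v$ to $Q$.
So $v$ contributes at most $1$ to the expectation, and likewise for $u$.
\end{proof}

\subsection{From Expected to Worst-Case Update Time}

A nonempty queue is evidence that some recent window of updates brought in far more arcs than expected.
As in \cite{BFH19}, it suffices to examine windows whose length is a power of two.

\begin{claim}
\label{clm:queue}
After any fixed update, $Q$ is nonempty with probability at most $2^{-15}$.
\end{claim}

\begin{proof}
For $0\le h\le J$, let $Y_h$ count the arrivals to $Q$ during the last $2^h$ updates, or during all updates if there were fewer.
Claim~\ref{clm:arrivals} gives $\E[Y_h]\le2^{h+1}$.
By Markov's inequality and a union bound,
\[
\Pr\bigl[\,Y_h\ge2^{h-1}(B-1)\text{ for some }h\,\bigr]\le(J+1)\cdot\frac4{B-1}=2^{-15}.
\]

It remains to show that this event occurs whenever $Q$ is nonempty.
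Take the largest $j\le2^J$ such that each of the last $j$ updates ended with $Q$ nonempty.
Each of these updates removed at least $B$ arcs from $Q$.
Just before them $Q$ held at most $j$ arcs, since it was empty if $j<2^J$, and it never holds more than $n^2\le2^J$ arcs.
Hence there were at least $j(B-1)$ arrivals during these updates.
For $h=\lceil\log_2j\rceil$ we get $Y_h\ge j(B-1)\ge2^{h-1}(B-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynamic}]
Algorithm~\ref{alg:update} makes $O(B)=O(\log n)$ list operations, search-tree operations and changes to $H$, each in $O(\log n)$ time.
It preserves \eqref{eq:invariant}, because an arc enters $L_x$ only with tag $c(x)$, and line~\ref{line:splice} empties $L_x$ whenever $c(x)$ changes.
If $Q$ is empty, then by \eqref{eq:invariant} every edge $uv$ is represented in $H$ by $c(u)c(v)$, so the edges of $H$ are those of $G'$.
The probability bound is Claim~\ref{clm:queue}.
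\end{proof}

\end{document}
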